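\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}
\newenvironment{stm}[1]{\begin{description}\item[#1:]\itshape}{\end{description}}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1:}}{\hfill$\clubsuit$\medskip}
\begin{document}
\title{Graph Entropy, Information Inequalities and One-way Bottlenecks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Riis showed that Shannon's information inequalities do not always determine the entropy (guessing number) of a directed graph. We show that the error can be asymptotically as large as possible. There are graphs on $n$ vertices for which Shannon's inequalities give the bound $n-o(n)$, while the Zhang--Yeung inequality shows that the entropy is $o(n)$. For each fixed $k$, the bound given by all valid information inequalities in $k$ variables can fail by the same amount.

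We also construct graphs of entropy $n-o(n)$ whose entropy drops to $o(n)$ when all edges are reversed. For minimal index codes we obtain polynomial gaps. As a consequence there are multiple unicast networks that are solvable over every alphabet, but have polynomially small capacity in the opposite direction.
\end{abstract}

\noindent
{\bf Category} E.4 {\it Graph Theory, Information Theory and Network Coding}

\section{Introduction}
\subsection{Main results}

The entropy $E(G)$ of a directed graph is the largest amount of information that can be stored on its vertices, one letter per vertex, if each letter is to be a function of the letters at its in-neighbours. Riis \cite{Riis} proved that it equals the guessing number of $G$. He bounded it by linear programs, which give the S-entropy $E_S(G)$ when Shannon's inequalities are used and the ZY-entropy $E_{ZY}(G)$ when the Zhang--Yeung inequality is added. His Theorem 11 provides a graph with $E_{ZY}(G)<E_S(G)$, without an estimate of the difference.

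All these numbers lie between $0$ and the number $n$ of vertices. We show that the largest possible value of each of the differences
\[
E_S(G)-E_{ZY}(G),\qquad E_k(G)-E(G),\qquad E(G)-E(G^{\rev})
\]
is $(1-o(1))n$ (Theorems 1, 2 and 3). Here $E_k$ is the bound given by all information inequalities in $k$ variables, and $G^{\rev}$ is $G$ with its edges reversed. In particular, no finite list of information inequalities yields a linear program of this kind that approximates the entropy within a constant factor. For index codes the three corresponding ratios can be a power of $n$ (Theorem 4). This answers the two questions on one-way information bottlenecks in \cite[Section 1.3]{Riis} (Corollary 17).

\subsection{Historical background}

The first non-Shannon inequality is due to Zhang and Yeung \cite{ZY}. Dougherty, Freiling and Zeger \cite{DFZ} applied it to a network built from the V\'amos matroid, and Riis's graph comes from that network. Baber, Christofides, Dang, Riis and Vaughan \cite{Baber} found an undirected graph on $10$ vertices with $E_S=114/17$ and $E_{ZY}=1212/181$, and G\"urp\i nar \cite{Gur} improved the upper bound on its entropy. Sun and Jafar \cite{SJ} found a graph on $11$ vertices where the Zhang--Yeung inequality raises the lower bound on the index code from $5/2$ to $28/11$. In these examples, and in their disjoint unions, the gap is less than $n/100$. It is also known that no finite list of inequalities describes the closure of the set of entropy functions \cite{Matus}, and that membership in this closure is undecidable \cite{Yashfe}. These results do not estimate the error.

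Reversal of edges preserves linear solutions, but can destroy exact solvability \cite{RiisRev,DZ}. Whether it can change the general entropy of a graph was left open in \cite{Baber}.

The closest earlier work on enlarging gaps is by Blasiak, Kleinberg and Lubetzky \cite{BKL}. They used lexicographic products to separate linear from non-linear index coding by a polynomial factor. We use their product in Section 5, but it is not enough for Theorems 1--3: on high powers of any graph with a cycle, the entropy and all its upper bounds are $n-o(n)$. Dvir, Gopi, Gu and Wigderson \cite{DGGW} have a product that drives the entropy down. It needs several recovery sets for each vertex, whereas a graph provides only one. Our main construction (Section 6) overcomes this restriction.

\section{The Entropy of a graph and its upper bounds}

Graphs are finite, directed and without loops. A vertex $v$ {\it sees} $u$ if $(u,v)$ is an edge. We write $N(v)$ for the set of vertices seen by $v$, and $\bar N(v)=V\setminus(N(v)\cup\{v\})$.

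All set functions vanish on the empty set, and unions are often written by juxtaposition. We put
\[
h(A|C)=h(AC)-h(C),\qquad I(A;B|C)=h(A|C)-h(A|BC).
\]
A {\it polymatroid} is a monotone submodular function. The {\it information constraints} of $G$ are the equations $h(v|N(v))=0$ for $v\in V$. The Zhang--Yeung inequality is
\begin{equation}\label{zy}
2I(C;D)\le I(A;B)+I(A;CD)+3I(C;D|A)+I(C;D|B).
\end{equation}

\begin{stm}{Definition}
Maximize $h(V)$ subject to the information constraints and $h(v)\le1$. The maximum is denoted by
\begin{itemize}
\item $E(G,s)$ if $h$ ranges over the entropy functions, in base $s$, of random variables on an alphabet with $s$ letters;
\item $E_S(G)$ if $h$ ranges over all polymatroids;
\item $E_{ZY}(G)$ if $h$ ranges over the polymatroids that satisfy \eqref{zy};
\item $E_k(G)$ if $h$ ranges over the polymatroids that satisfy every linear inequality valid for the joint entropies of $k$ random variables.
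\end{itemize}
Arbitrary subsets may be substituted for the variables of an inequality. The general entropy is $E(G)=\sup_sE(G,s)$.
\end{stm}

Let $\tau(G)$ be the least number of vertices whose removal leaves an acyclic graph. For $k\ge4$ we have $E\le E_k\le E_{ZY}\le E_S\le\tau$; see \cite[Proposition 2]{Riis}.

\begin{stm}{Theorem 1}
There is $c>0$ such that for all large $n$, with $\eps=(\log\log n)^{-c}$, some graph $G$ on $n$ vertices has
\[E_S(G)\ge(1-\eps)n\qquad\text{and}\qquad E_{ZY}(G)\le\eps n.\]
\end{stm}

\begin{stm}{Theorem 2}
For each $k\ge4$ there is $c>0$ such that for all large $n$, with $\eps=(\log\log n)^{-c}$, some graph $G$ on $n$ vertices has
\[E_k(G)\ge(1-\eps)n\qquad\text{and}\qquad E(G)\le E_{2^k+5}(G)\le\eps n.\]
\end{stm}

\begin{stm}{Theorem 3}
There is $c>0$ such that for all large $n$, with $\eps=(\log\log n)^{-c}$, some graph $G$ on $n$ vertices has
\[E(G,s)\ge(1-\eps)n\ \text{ for all } s\ge2\qquad\text{and}\qquad E_S(G^{\rev})\le\eps n.\]
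\end{stm}

An {\it index code} assigns a public message to each word $x\in\{1,\dots,s\}^V$ so that every $x_v$ can be recovered from the message and $x_{N(v)}$. Let $i(G,s)$ be the logarithm, in base $s$, of the least possible number of messages. A {\it binary index code of length $b$} has $s=2$ and messages in $\{0,1\}^b$. Applying such a code to each of the $\lceil\log_2s\rceil\le2\log_2s$ binary digits of the letters gives
\begin{equation}\label{alph}
i(G,s)\le2b\qquad\text{and}\qquad E(G,s)\ge n-2b
\end{equation}
for all $s$. For the second bound, use the uniform distribution on the words with the most frequent message.

Lower bounds $i_S$, $i_{ZY}$ and $i_k$ on $i(G,s)$ are obtained by minimizing $f(\omega)$ over the polymatroids $f$ on $V\cup\{\omega\}$ of the three classes above. The constraints are $f(S)=|S|$ for $S\subseteq V$, $f(\omega|V)=0$ and $f(v|N(v)\,\omega)=0$.

\begin{stm}{Theorem 4}
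Each of the following holds for some $c>0$ and for graphs $G$ with an arbitrarily large number $n$ of vertices.

(a) $i_{ZY}(G)\ge n^c\,i_S(G)$.

(b) $i_{2^k+5}(G)\ge n^c\,i_k(G)$, where $k\ge4$ is fixed and $c$ depends on $k$.

(c) $G$ has a binary index code of length $b$, and $i_S(G^{\rev})\ge n^cb$.
\end{stm}

\section{Weightings and codes}

We use weightings to bound an entropy from above, and codes to bound it from below.

\subsection{Weightings}

A {\it weighting} of $G$ is a map $y:V\to[0,1]$, and $|y|=\sum_vy_v$. For a family of sets $X_v$ we write $X_S=\bigcup_{v\in S}X_v$.

\begin{stm}{Definition}
A submodular function $h$ on any finite set {\em obeys} $(G,y)$ if
\begin{equation}\label{ob}
\sum_vh(X_v|C)-h(X_V|C)\ \ge\ \sum_vy_v\,I(X_v;X_{N(v)}|C)
\end{equation}
for all pairwise disjoint, possibly empty, sets $C$ and $X_v$ $(v\in V)$. The pair $(G,y)$ {\em implies} $(G',y')$ if every submodular function that obeys $(G,y)$ also obeys $(G',y')$.
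\end{stm}

With $\lambda_v=1-y_v$, inequality \eqref{ob} is the same as
\begin{equation}\label{ob2}
h(X_V|C)\le\sum_v\lambda_vh(X_v|C)+\sum_v(1-\lambda_v)\,h(X_v|X_{N(v)}C).
\end{equation}
Adding the inequalities $I(X_v;C)\ge y_vI(X_v;C)$ to \eqref{ob} gives
\begin{equation}\label{ob3}
\sum_vh(X_v)-h(X_V|C)\ \ge\ \sum_vy_v\,I(X_v;X_{N(v)}C).
\end{equation}

We do not require $h$ to be monotone, which permits the following reduction.

\begin{stm}{Observation}
To prove that $(G,y)$ implies $(G',1-\lambda)$, it suffices to prove $h(V')\le\sum_v\lambda_vh(v)$ for those submodular $h$ on $V'=V(G')$ that obey $(G,y)$ and satisfy the information constraints of $G'$.
\end{stm}

Indeed, given $h$, $C$ and sets $X_v$ $(v\in V')$, pass to the function
\[S\mapsto h(X_S|C)-\sum_{v\in S}h(X_v|X_{N(v)}C).\]
It satisfies the information constraints, and subtracting a modular function affects neither submodularity nor any inequality of the form \eqref{ob}.

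\subsection{Codes}

Let $\K$ be the algebraic closure of $\mathbb F_2$. A set function is {\it linear} if it is the rank function of a family of subspaces of a finite-dimensional space over $\K$. A function $f$ is {\it $q$-linear} if for any $q$ sets there is a linear function $f'\ge f$ that agrees with $f$ on these sets. We always assume $q\ge4$, so a $q$-linear function is an integer polymatroid.

\begin{stm}{Definition}
A {\em $q$-local code} of length $b$ for $G$ is a $q$-linear function $r$ on $V$ with
\[r(V)\le b,\qquad r(v)=r(v|\bar N(v))=1\quad\text{for all }v.\]
A {\em reverse code} of length $b$ for $G$ is a binary index code of length $b$ for $G^{\rev}$.
\end{stm}

Below, ``generic'' means outside a suitable proper algebraic subset. We need the following form of the matroid intersection theorem \cite{Lov}. For matrices $A_j,B_j$ $(j\in J)$ and generic matrices $D_j$ over $\K$,
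\begin{equation}\label{rank}
\rk\sum_jA_jD_jB_j=\min_{T\subseteq J}\Big(\rk\,(A_j)_{j\in T}+\rk\,(B_j)_{j\notin T}\Big),
\end{equation}
where the $A_j$ are placed side by side and the $B_j$ are stacked. The usual statement has single columns $A_j$ and single rows $B_j$. To get \eqref{rank}, apply it to all pairs of a column of $A_j$ and a row of $B_j$. A set of columns and rows meeting all these pairs contains all columns of $A_j$ or all rows of $B_j$.

For a local code $r$ we may take each majorant $r'$ to be the rank function of {\it vectors in $\K^b$}. To see this, replace each subspace by a generic vector in it and map generically to $\K^b$. By \eqref{rank} the new rank of $S$ is
\[\min\Big\{b,\ \min_{T\subseteq S}\big(r'(T)+|S\setminus T|\big)\Big\},\]
which lies between $r(S)$ and $r'(S)$.

\begin{stm}{Proposition 5}
Let $G$ have $n$ vertices, and let $*$ stand for $S$, $ZY$ or $k$.

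(a) If all polymatroids of the class $*$ obey $(G,y)$, then $E_*(G)\le n-|y|$ and $i_*(G)\ge|y|$.

(b) If $G$ has a $q$-local code of length $b$, then $E_S(G)\ge n-b$ and $i_S(G)\le b$. If $q\ge2^k$, then also $E_k(G)\ge n-b$ and $i_k(G)\le b$.
\end{stm}

\begin{pf}
For (a), take $X_v=\{v\}$. Use \eqref{ob2} with $C=\emptyset$, and \eqref{ob3} with $C=\{\omega\}$.

For (b), put $f(S)=|S|$, $f(S\omega)=|S|+r(V\setminus S)$ and $h(S)=f(S|\omega)$. These functions satisfy the respective constraints, and $f(\omega)\le b$, $h(V)\ge n-b$. Suppose $r$ is the rank function of vectors $\beta_v$. These are defined over a finite field, and $f$ is the entropy function of independent uniform field elements $x_v$ together with $\omega=\sum x_v\beta_v$. Likewise $h$ is the entropy function of a uniform solution of $\sum x_v\beta_v=0$. In general, a polymatroid axiom for $f$ involves at most $4$ values of $r$, so $f$ and hence $h$ are polymatroids. An inequality in $k$ variables for $f$ or $h$ involves at most $2^k$ values of $r$, so it holds when $q\ge2^k$.
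\end{pf}

The next theorem says that every gap can be made almost maximal.

\begin{stm}{Theorem 6}
Let $\Gamma_0$ have a $q$-local code, or a reverse code, of length $b_0$, and let $y_0$ be a weighting with $|y_0|>b_0$. For each $0<\eps\le1/2$ there is a pair $(G,y)$ implied by $(\Gamma_0,y_0)$, on $n\le\exp\exp(\eps^{-O(1)})$ vertices, such that $|y|\ge(1-\eps)n$ and $G$ has a code of the same kind of length at most $\eps n$. The implicit constant depends only on $\Gamma_0$, $y_0$ and $b_0$.
\end{stm}

We build local codes by the following operation.

\begin{stm}{Lemma 7}
Let $p$ be $q$-linear on $J$, and let $r_j$ $(j\in J)$ be $q$-linear on disjoint sets $V_j$. Then
\[r(S)=\min_{T\subseteq J}\Big(p(T)+\sum_{j\notin T}r_j(S\cap V_j)\Big)\]
is $q$-linear on $V_J$.
\end{stm}

\begin{pf}
If $p$ and the $r_j$ are linear, map the ambient space of $r_j$ generically into the $j$th subspace of $p$. By \eqref{rank} the images have rank function $r$. In general, given $q$ sets $S$, fix a minimizing $T$ for each. Replace $p$ and each $r_j$ by a linear majorant that is exact on the at most $q$ arguments that occur. No value of $r$ decreases, and the $q$ chosen values do not change.
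\end{pf}

\section{Three graphs with a small gap}

For a submodular function $f$ on $J$ define
\[f^*(S)=\sum_{e\in S}f(e)+f(J\setminus S)-f(J).\]
This is a polymatroid, and $f^*(e|F)=I_f(e;J\setminus Fe)$ for $e\notin F$. If $f$ is linear then so is $f^*$: choose a basis in each subspace and take the dual of the resulting vector matroid. For $h$ on the vertex set of a graph and $\pi=h^*$, inequality \eqref{ob} with $X_v=\{v\}$ and $C=\emptyset$ reads
\begin{equation}\label{dual}
\pi(V)\ge\sum_vy_v\,\pi(v|\bar N(v)).
\end{equation}
The general case of \eqref{ob} is this case for the function $S\mapsto h(X_S|C)$.

Given integers $m(e,F)\ge0$ for $e\in J$ and $F\subseteq J\setminus\{e\}$, we define a graph $\Gamma(m)$. Its vertices form disjoint groups $V_{e,F}$ of size $m(e,F)$. Put $V_e=\bigcup_FV_{e,F}$. A vertex of $V_{e,F}$ sees exactly the vertices outside $V_F\cup V_{e,F}$. We abbreviate
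\[\pi[e,F]=\sum_{v\in V_{e,F}}\pi(v|\bar N(v)).\]

\subsection{Graphs from violated inequalities}

An inequality is {\it balanced} if it is an equality for all modular functions. Write $1_S$ for the set function that is $1$ at $S$ and $0$ elsewhere.

\begin{stm}{Proposition 8}
Let $f$ be a set function on $J$, $|J|\ge3$, such that $f+1_S$ is linear for $q+1$ different two-element sets $S$. Suppose $f$ violates a balanced inequality $\sum_{S\subseteq J}c_Sh(S)\ge0$. Then there is a graph with a $q$-local code of length $b$ and a weighting $y$ with $|y|>b$, which is obeyed by every polymatroid satisfying $\sum_Sc_Sh(X_S|C)\ge0$ for all disjoint sets $C$, $X_e$ $(e\in J)$.
\end{stm}

\begin{pf}
Put $p=f^*$ and $b=p(J)$. For each of the given pairs $S$, the function $(f+1_S)^*=p+1_{J\setminus S}$ is linear. Any $q$ sets miss one of the $q+1$ sets $J\setminus S$, so $p$ is $q$-linear. Take $\Gamma(m)$ with $m(e,F)=p(e|F)$, and let
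\[r(S)=\min_{T\subseteq J}\big(p(T)+|S\setminus V_T|\big).\]
This is $q$-linear by Lemma 7, and $r(v)\le1$, $r(V)\le b$. Let $v\in V_{e,F}$ and $S=\bar N(v)\cup\{v\}=V_F\cup V_{e,F}$. There is a minimizing $T\subseteq Fe$. If $e\in T$, removing $e$ lowers $p(T)$ by at least $p(e|F)$ and raises the second term by exactly $p(e|F)$. So we may assume $e\notin T$, and then $r(S\setminus\{v\})\le r(S)-1$. Hence $r$ is a local code.

Now let $h$ be a polymatroid on $V$ with $\sum_Sc_Sh(V_S)\ge0$, and let $\pi=h^*$. We have $h(V_S)=\sum_{v\in V_S}h(v)-\pi(V|V_{J\setminus S})$. Put $a_F=c_{J\setminus F}$. By balance our hypothesis says $\sum_Fa_F\,\pi(V|V_F)\le0$, that is,
\begin{equation}\label{split}
\sum_{a_F>0}a_F\,\pi(V|V_F)+\sum_{a_F<0}|a_F|\,\pi(V_F)\le a\,\pi(V),\qquad a=\sum_{a_F<0}|a_F|.
\end{equation}
Here $a>0$, since a non-trivial balanced inequality has a negative coefficient. Expand the left side by the chain rule into terms $\pi(V_e|V_F)$. Submodularity and monotonicity give $\pi(V_e|V_F)\ge\pi[e,F]$. Dividing by $a$ we obtain \eqref{dual}, with coefficients $y_v\ge0$ that do not depend on $h$.

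The sum $\pi[e,F]$ has $p(e|F)$ terms. Therefore
\[a|y|=\sum_{a_F>0}a_F\,p(J|F)+\sum_{a_F<0}|a_F|\,p(F)=ab-\sum_Sc_Sf(S)>ab.\]
Finally, the polymatroid $\pi(S)=|S\cap\{v\}|$ satisfies \eqref{split} by balance. So it satisfies \eqref{dual}, which shows $y_v\le1$.
\end{pf}

\noindent{\bf Example A.}
Let $J=\{A,B,C,D\}$. The V\'amos polymatroid $f$ is $2$ on singletons, $3$ on the five pairs other than $AB$, and $4$ on all other non-empty sets. It violates the balanced inequality \eqref{zy}, whose sides become $2$ and $1$. The functions $f+1_{CD}$ and $f+1_{AD}$ are linear, with $A,B,C,D$ represented in $\K^4$ by
\begin{gather*}
\langle e_1,e_2\rangle,\ \langle e_3,e_4\rangle,\ \langle e_1,e_3\rangle,\ \langle e_2,e_4\rangle\qquad\text{and}\\
\langle e_3,e_2+e_4\rangle,\ \langle e_1,e_2\rangle,\ \langle e_1,e_3\rangle,\ \langle e_1,e_4\rangle
\end{gather*}
respectively. The other three pairs are symmetric to $AD$. So Proposition 8 applies with $q=4$. Adjoining a set $K$ to all four arguments of \eqref{zy} gives the version conditioned on $K$, with $2h(K)$ added on both sides. Hence every polymatroid of the class $ZY$ obeys the resulting weighting.

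\medskip
\noindent{\bf Example B.}
Let $L\ge4$ and $J=\{A,C,U_0,\dots,U_{L+1}\}$, and write $B=U_0$, $D=U_{L+1}$. We claim that all random variables satisfy the balanced inequality
\begin{equation}\label{chain}
\begin{split}
I(C;AB)\le{}&2I(C;A|B)+(L+1)I(C;B|A)\\
&+I(B;D)+\sum_{j=1}^{L+1}I(A;U_{j-1}|U_j).
\end{split}
\end{equation}
As in \cite{ZY}, let $C'$ have the same conditional distribution given $AB$ as $C$, and be independent of all the original variables given $AB$. For a tuple $S$ of original variables put $\psi(S)=I(C';AB)-I(C';S)$. This function is non-negative and decreasing, and
\[I(S;T|U)-I(S;T|UC')=\psi(U)+\psi(STU)-\psi(SU)-\psi(TU).\]
Hence $\psi(U)\le\psi(S)+\psi(T)+I(S;T|U)$. Add these inequalities for $(S,T,U)=(B,D,\emptyset)$ and for $(A,U_{j-1},U_j)$, $1\le j\le L+1$. Since $\psi(\emptyset)=I(C;AB)$, $\psi(A)=I(C;B|A)$ and $\psi(B)=I(C;A|B)$, we get \eqref{chain}.

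To violate \eqref{chain}, let $Y=\K^{L+1}$ have coordinates $t_1,\dots,t_{L+1}$. Put $Y_j=\{t_j=t_{j+1}=0\}$ for $1\le j\le L$. Let $Y_0\subseteq\{t_1=0\}$, $Y_{L+1}\subseteq\{t_{L+1}=0\}$ and $Y_C\subseteq Y$ be generic subspaces of dimension $2$. For $1\le i\le L+1$ consider the following subspaces of $\langle z,z'\rangle\oplus Y$:
\[
A=\langle z,z'\rangle,\qquad C=\langle z\rangle\oplus Y_C,\qquad
U_j=\begin{cases}\langle z\rangle\oplus Y_j&j<i,\\ \langle z'\rangle\oplus Y_j&j\ge i.\end{cases}
\]
Let $f_i$ be the minimum of their rank function and $L+2$. It is linear, by a generic projection.

The value $f_i(S)$ does not depend on $i$ if $A\in S$, if $|S|=1$, or if $S\subseteq\{B,C,D\}$. We have $Y_{j-1}+Y_j=\{t_j=0\}$, so $f_i(U_{j-1}U_j)$ is $L+2$ for $j=i$ and $L+1$ otherwise. For every remaining set the $Y$-parts span $Y$, and the value is $L+2$. Thus $f_i=f+1_{U_{i-1}U_i}$ for a single function $f$. Its values include
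\begin{gather*}
f(A)=2,\qquad f(B)=f(C)=f(D)=3,\qquad f(AB)=f(AC)=4,\\
f(BC)=5,\qquad f(ABC)=f(BD)=6,\qquad f(A|U_j)=f(A|U_{j-1}U_j)=1.
\end{gather*}
So for $f$ the left side of \eqref{chain} is $1$ and the right side is $0$, and Proposition 8 applies with $q=L$. The conditional version of \eqref{chain} is a valid inequality in $L+5$ variables. Hence every polymatroid of the class $k=L+5$ obeys the resulting weighting.

\subsection{An irreversible graph}

\begin{stm}{Proposition 9}
There is a graph with a reverse code of length $b$ and a weighting $y$ with $|y|>b$, which is obeyed by every polymatroid.
\end{stm}

\begin{pf}
Let $J=\{1,2,3,4\}$. Let $\xi_1,\xi_2$ be independent fair bits, $\xi_3=\xi_1\wedge\xi_2$ and $\xi_4=\xi_1\vee\xi_2$. Let $f$ be their entropy function in bits, and $p=f^*$. Then $I_f(1;2)=I_f(3;4|1)=I_f(3;4|2)=0$, while $\gamma=I_f(3;4)>0$. Substituting the definition of $f^*$ gives
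\begin{equation}\label{ing}
\begin{split}
&p(1)+p(2)+p(34)+p(123)+p(124)\\
&\qquad-p(12)-p(13)-p(14)-p(23)-p(24)=\gamma.
\end{split}
\end{equation}

Let $t$ be a large multiple of $4$. Let $Q$ be the set of $4\times t$ arrays in which each of the four outcomes of $(\xi_1,\dots,\xi_4)$ occurs $t/4$ times as a column. Let $Q_S$ be the projection of $Q$ to the rows in $S$. Column permutations act transitively on $Q$, so each projection between these sets has fibres of equal size. Put $f_t(S)=\log_2|Q_S|$ and $p_t=f_t^*$. Stirling's formula gives $p_t=tp+O(\log t)$. Take $\Gamma=\Gamma(m)$ with
\[m(e,F)=\max\{0,\lfloor p_t(e|F)\rfloor-6\}.\]
It has $n=O(t)$ vertices. We show that $\Gamma^{\rev}$ is the required graph.

\smallskip
{\it An index code for $\Gamma$.} Choose independent uniformly random maps $\phi_e:\{0,1\}^{V_e}\to Q_e$. A word $x\in\{0,1\}^V$ is {\it admissible} if the four rows $\phi_e(x_{V_e})$ form an element of $Q$. This has probability $2^{-p_t(J)}$. An admissible word is {\it bad} if, for some $(e,F)$, it can be changed inside $V_{e,F}$ so that the rows outside $F$ still form an element of $Q_{J\setminus F}$. Given that $x$ is admissible, a fixed change has this effect with probability $2^{-p_t(e|F)}$. There are $32$ pairs $(e,F)$, each with at most $2^{p_t(e|F)-6}$ changes. So $x$ is bad with conditional probability at most $1/2$.

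Fix maps for which the set $\mathcal C$ of admissible words that are not bad has density at least $2^{-p_t(J)-1}$. Two words of $\mathcal C$ that agree outside $V_F\cup V_{e,F}$ also agree on $V_{e,F}$. Thus $x_v$ is a function of $x_{N(v)}$ on $\mathcal C$, and on each translate of $\mathcal C$. A family of $\lceil n2^{p_t(J)+1}\rceil$ random translates covers $\{0,1\}^V$ with probability at least $1-2^ne^{-n}>0$. Naming a translate that contains $x$ gives a binary index code of length $b=t\,p(J)+O(\log t)$.

\smallskip
{\it A weighting of $\Gamma^{\rev}$.} From now on $\bar N$ and $\pi[e,F]$ refer to $\Gamma^{\rev}$. For $S\subseteq J$ let $O_S$ be the union of the groups $V_{e,F}$ with $F\supseteq S$. Then $O_S\cap O_T=O_{ST}$, $O_\emptyset=V$ and $O_J=\emptyset$. For $v\in V_{e,F}$ we have $\bar N(v)\cup\{v\}=O_e\cup V_{e,F}$. So for any polymatroid $\pi$ on $V$,
\begin{equation}\label{oo}
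\pi[e,F]\le\pi(V_{e,F}|O_e)\le\pi(O_F|O_S)\qquad\text{whenever }e\in S.
\end{equation}
Write $u(S)=\pi(O_S)$ and $X=O_1\cup O_2$. The polymatroid axioms and \eqref{oo} give
\begin{align*}
\pi(X)&\le u(1)+u(2)-u(12),\\
\pi(O_j|X)&\le u(j)-\pi(O_{1j}O_{2j})\le u(j)-u(1j)-\pi[1,2j]\qquad(j=3,4),\\
u(3)+\pi[3,4]&\le\pi(O_3O_4)\le\pi(X)+\pi(O_3|X)+\pi(O_4|X).
\end{align*}
Hence
\[u(12)+u(13)+u(14)+\pi[3,4]+\pi[1,23]+\pi[1,24]\le u(1)+u(2)+u(4).\]
By \eqref{oo} we also have $u(e)\le\pi(V)-\pi[e,\emptyset]$ and
\begin{gather*}
u(12)\ge\pi[3,12]+\pi[4,123],\qquad u(13)\ge\pi[2,13]+\pi[4,123],\\
u(14)\ge\pi[2,14]+\pi[3,124].
\end{gather*}
So $3\pi(V)$ is at least a sum of twelve terms $\pi[e,F]$, none occurring more than twice. This is \eqref{dual} for a weighting $y$. The term $\pi[e,F]$ has $t\,p(e|F)+O(\log t)$ summands, so \eqref{ing} gives $3|y|=t(3p(J)+\gamma)+O(\log t)$. For large $t$ we get $|y|>b$.
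\end{pf}

\section{Lexicographic products}

The graph $G[H]$ has vertex set $V(G)\times V(H)$. The vertex $(v,u)$ sees $(v',u')$ if $v'\in N(v)$, or if $v'=v$ and $u'\in N(u)$. In the next lemma, part (a) and the case of index codes are versions of results in \cite{BKL}.

\begin{stm}{Lemma 10}
(a) A submodular function that obeys $(G,y)$ and $(H,z)$ also obeys $G[H]$ with the weighting $(v,u)\mapsto y_vz_u$.

(b) If $G$ and $H$ have codes of the same kind, of lengths $b_G$ and $b_H$, then $G[H]$ has a code of that kind of length $b_Gb_H$.
\end{stm}

\begin{pf}
(a) Replacing $h$ by $h(\cdot|C)$, we may assume $C=\emptyset$. Put $B_v=\bigcup_uX_{v,u}$. Apply \eqref{ob} for $G$ to the sets $B_v$, and use $\sum_uh(X_{v,u})\ge h(B_v)$ and $y_v\le1$. This gives
\[\sum_{v,u}h(X_{v,u})-h(B_{V(G)})\ge\sum_vy_v\Big(\sum_uh(X_{v,u})-h(B_v|B_{N(v)})\Big).\]
Now apply \eqref{ob3} for $H$ to each bracket.

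(b) Reversal commutes with the product, so for reverse codes it is enough to compose binary index codes. Encode each block $\{v\}\times V(H)$ by the code for $H$. Then apply the code for $G$ to each of the $b_H$ bit positions. A vertex first recovers the message of its own block, and then its own bit.

For local codes let $S_v$ be the part of $S$ in the block of $v$, and put
\[r(S)=\min_{T\subseteq V(G)}\Big(b_Hr_G(T)+\sum_{v\notin T}r_H(S_v)\Big).\]
By Lemma 7 this is $q$-linear. It is at most $b_Gb_H$, and at most $1$ on singletons. Let $S$ consist of $(v,u)$ and $\bar N(v,u)$. There is a minimizing $T\subseteq\bar N(v)\cup\{v\}$. If $v\in T$, removing $v$ lowers the first term by $b_H$ and raises the sum by at most $b_H$. So we may assume $v\notin T$. Removing $(v,u)$ from $S$ then lowers the value by $1$.
\end{pf}

\begin{stm}{Corollary 11}
Under the hypothesis of Theorem 6, for each $0<\delta\le1/4$ there is a graph $\Gamma$ on $d\le\delta^{-O(1)}$ vertices, with a code of the same kind of length $b$ and a constant weighting $\rho$, such that $(\Gamma_0,y_0)$ implies $(\Gamma,\rho)$ and
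\[1\le b\le\delta\rho d.\]
\end{stm}

\begin{pf}
Let $\Gamma_0$ have $n_0$ vertices. Its $t$th lexicographic power has a code of length $b_0^t\ge1$ and a weighting of total $|y_0|^t$, which takes at most $(t+1)^{n_0}$ different values. For some value $\rho$, the vertices of weight $\rho$ have total weight at least $|y_0|^t/(t+1)^{n_0}$. This exceeds $b_0^t/\delta$ for some $t=O(\log(1/\delta))$. Let $\Gamma$ be the subgraph induced by these vertices. It inherits the weighting (take the other $X_v$ empty) and the code (restrict $r$, or set the other bits to $0$).
\end{pf}

\section{Proof of Theorem 6}

Fix $\delta,\Gamma,d,b,\rho$ as in Corollary 11, and note that $1/\rho\le d$. Put
\[\Lambda=3d/\delta,\qquad g=\lceil\Lambda/\delta\rceil.\]

The idea is as follows. If $g$ copies of a graph $H$ are placed in a ring, each seeing the previous one, a signal can travel round the ring on top of the information stored in the copies. Repeating this $g$ times stores a constant amount per vertex. We replace the links of the ring by copies of $\Gamma$. For the code of $\Gamma$ these behave like the original links. Their actual edges, however, are scattered over many different copies of $H$. We show that for a function obeying $(\Gamma,\rho)$, the signal can then travel only by displacing the stored information.

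\subsection{The graphs}

We define graphs $H_0,\dots,H_g$. Each vertex is a {\it port} or a {\it relay}, and relays see only ports. The graph $H_0$ is a single port. Suppose $H=H_\nu$ has $m$ ports, and label them by $\Z_m$. Let
\[\D=V(\Gamma)\times\Z_m^{V(\Gamma)}.\]
The {\it type} of $(v,i)\in\D$ is $v$. A {\it line} is a pair $\ell=(a,w)$ with $a\in\Z_m^{V(\Gamma)}$ and $w\in\Z_m$. Its {\it member} of type $u$ is $(u,a+we_u)$, where $e_u$ is the unit vector. For each $w$, every element of $\D$ is a member of exactly one line $(a,w)$.

A {\it stage} joins copies $X_\alpha$ $(\alpha\in\D)$ of $H$ to further copies $Z_\alpha$ $(\alpha\in\D)$. For a line $\ell=(a,w)$ whose member of type $v$ is $\alpha$, let $P_{\ell,v}$ be the set of all ports of $X_\alpha$, and let $z_{\ell,v}$ be the port of $Z_\alpha$ with label $w$. For each line $\ell$ the stage adds
\begin{itemize}
\item a set $W_\ell$ of $b$ new relays, which see $P_{\ell,u}$ for all $u\in V(\Gamma)$;
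\item edges that let each $z_{\ell,v}$ see $W_\ell$, and see $P_{\ell,u}$ for all $u\in N_\Gamma(v)$.
\end{itemize}
Every port of every $Z_\alpha$ is $z_{\ell,v}$ for exactly one pair $(\ell,v)$ of the stage.

The graph $H_{\nu+1}$ has {\it layers} $X^j$, $j\in\Z_g$. Each layer consists of disjoint copies of $H$ indexed by $\D^{\Z_g}$. For each $j$, and each choice of all coordinates except the $j$th, we put a stage from the corresponding $|\D|$ copies in $X^{j-1}$ to the corresponding $|\D|$ copies in $X^j$. Both families are indexed by their $j$th coordinate. Let $W^j$ be the set of relays added by these stages.

For $0\le\nu\le g$ define $\lambda^\nu$ on the vertices of $H_\nu$ by
\[
\lambda^\nu_x=\delta+\frac{\nu\Lambda}{g^2}\ \text{ for ports},\qquad
\lambda^\nu_x=\frac1{\rho g}\ \text{ for relays}.
\]
These numbers lie in $[0,1]$, and for ports they lie in $[\delta,2\delta]$.

\subsection{The weighting}

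\begin{stm}{Proposition 12}
$(\Gamma,\rho)$ implies $(H_\nu,1-\lambda^\nu)$ for $0\le\nu\le g$.
\end{stm}

For $\nu=0$ both sides of \eqref{ob} vanish. Assume the statement for $H=H_\nu$, where $\nu<g$. By the Observation we fix a submodular $h$ on $V(H_{\nu+1})$ that obeys $(\Gamma,\rho)$, hence also $(H,1-\lambda^\nu)$, and satisfies the information constraints of $H_{\nu+1}$. Submodularity gives
\[h(x)\ge0,\qquad h(x|K)\le0\ \text{ if }K\supseteq N(x).\]
We will not use monotonicity. A {\it copy} means one of the copies of $H$ that make up the layers. For a union $Z$ of copies put
\[\|Z\|=\sum_{x\in Z}\lambda^\nu_xh(x)\ge0.\]
Suppose $K$ is disjoint from $Z$ and contains everything that the vertices of $Z$ see outside their own copies. Applying \eqref{ob2} to each copy gives
\begin{equation}\label{base}
h(Z|K)\le\|Z\|.
\end{equation}

The first lemma treats copies whose ports are fed from different sources. If the sources are nearly independent and \eqref{base} is nearly tight, then the sources add almost nothing to the entropy of the copies. It is essential that the constant does not depend on $m$.

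\begin{stm}{Lemma 13}
Let $Z$ be a union of copies. Let $C$ and $S_k$ $(k\in\Z_m)$ be disjoint from each other and from $Z$, and let $S=\bigcup_kS_k$. Suppose each copy in $Z$ has a bijection $\kappa$ from its ports to $\Z_m$ such that, outside the copy, the port $x$ sees only vertices of $C\cup S_{\kappa(x)}$. Then
\[h(Z|C)-\|Z\|\le\frac2\delta\Big(\sum_kh(S_k|C)+\|Z\|-h(SZ|C)\Big).\]
\end{stm}

\begin{pf}
For $R\subseteq\Z_m$ put $\Phi(R)=h(Z|CS_R)-\|Z\|$. List the copies as $Z_1,Z_2,\dots$, and apply \eqref{ob2} to $Z_i$, conditioned on $K=CS_RZ_1\cdots Z_{i-1}$. Consider the terms $h(x|N_H(x)K)$, where $N_H(x)$ is the set seen by $x$ inside its copy. Such a term is at most $0$ if $x$ is a relay, or a port with $\kappa(x)\in R$. For a port with $k=\kappa(x)\notin R$ we have $h(x|N_H(x)KS_k)\le0$, and so
\[h(x|N_H(x)K)\le I(x;S_k|N_H(x)K)\le I(Z_i;S_k|K).\]
Thus $h(Z_i|K)\le\|Z_i\|+(1-\delta)\sum_{k\notin R}I(Z_i;S_k|K)$. Summing over $i$ by the chain rule,
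\begin{equation}\label{phi}
\Phi(R)\le(1-\delta)\sum_{k\notin R}\big(\Phi(R)-\Phi(R\cup\{k\})\big).
\end{equation}

Let $R$ contain each $k$ independently with probability $t$, and let $\varphi(t)$ be the expectation of $\Phi(R)$. This is a polynomial in $t$. Taking expectations in \eqref{phi} gives $\varphi(t)\le-(1-\delta)(1-t)\varphi'(t)$. Integration by parts yields
\begin{equation}\label{int}
(2-\delta)\int_0^1\varphi(t)\,dt\le(1-\delta)\,\varphi(0).
\end{equation}

On the other hand, $\Phi(R)=\varphi(0)+h(S_R|ZC)-h(S_R|C)$. By the chain rule and submodularity, $h(S_R|ZC)$ has expectation at least $t\,h(S|ZC)$, and $h(S_R|C)$ has expectation at most $t\sum_kh(S_k|C)$. Let $\Delta$ be the bracket in the statement; it is non-negative by \eqref{base}. We obtain $\varphi(t)\ge(1-t)\varphi(0)-t\Delta$, so the integral is at least $(\varphi(0)-\Delta)/2$. Now \eqref{int} gives $\delta\varphi(0)\le(2-\delta)\Delta\le2\Delta$.
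\end{pf}

Next consider any collection of stages from $X^{j-1}$ to $X^j$. Let $X_\alpha$, $Z_\alpha$ and $W_\ell$ now denote the unions of the corresponding sets over the collection, and put $Z=\bigcup_\alpha Z_\alpha$ and $W=\bigcup_\ell W_\ell$.

\begin{stm}{Lemma 14}
Let $Y_\alpha\supseteq X_\alpha$ $(\alpha\in\D)$ be disjoint from each other and from $W\cup Z$, and let $Y=\bigcup_\alpha Y_\alpha$. Then
\[h(Z)-\|Z\|\le\Lambda\Big(\sum_\alpha h(Y_\alpha)+\|Z\|-h(YWZ)\Big)+\frac{h(W)}\rho.\]
\end{stm}

\begin{pf}
For $v\in V(\Gamma)$ let $Y_v$ and $Z_v$ be the unions over all $\alpha$ of type $v$. Put
\[\Theta=\sum_\alpha h(Y_\alpha)-h(YW),\qquad\eta_v=\|Z_v\|-h(Z_v|YW).\]
We have $\Theta\ge0$ because $h(W|Y)\le0$, and $\eta_v\ge0$ by \eqref{base}. By subadditivity, $\Theta+\sum_v\eta_v$ is at most the bracket in the statement.

Fix $v$. Let $S_k$ be the union of the sets $Y_{(u,i)}$ with $u\ne v$ and $i_v=k$, and of the sets $W_{(a,w)}$ with $a_v=k$. Together with $Y_v$, the sets $S_k$ partition $Y\cup W$. All members of a line $(a,w)$, except the one of type $v$, have $v$th coordinate $a_v$. This has two consequences.

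First, in a copy belonging to $Z_{(v,i)}$ the port $w$ is served by the line $(i-we_v,w)$. So outside its copy it sees only vertices of $S_{i_v-w}$. Hence Lemma 13 applies to $Z_v$ with $C=Y_v$.

Second, the relays in $S_k\cap W$ see only vertices of $Y_v\cup(S_k\cap Y)$. So $h(S_k|Y_v)$ is at most the sum of $h(Y_\alpha)$ over the sets $Y_\alpha\subseteq S_k$. Hence the bracket in Lemma 13 is at most $\Theta+\eta_v$, and
\begin{equation}\label{one}
h(Z_v|Y_v)-\|Z_v\|\le\frac2\delta(\Theta+\eta_v).
\end{equation}

Put $K_v=W\cup Y_{N_\Gamma(v)}$. By \eqref{base},
\[I(Z_v;Y_v|K_v)\le h(Z_v|K_v)-h(Z_v|YW)\le\eta_v.\]
Therefore $I(Z_v;Y_v)\le\eta_v+I(Y_v;K_v)$. Since $h$ obeys $(\Gamma,\rho)$, inequality \eqref{ob3} gives
\[\rho\sum_vI(Y_v;K_v)\le\sum_vh(Y_v)-h(Y|W)\le\Theta+h(W).\]
Add $I(Z_v;Y_v)$ to both sides of \eqref{one} and sum over $v$. We get
\[h(Z)-\|Z\|\le\Big(\frac{2d}\delta+\frac1\rho\Big)\Theta+\Big(\frac2\delta+1\Big)\sum_v\eta_v+\frac{h(W)}\rho.\]
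Both coefficients in brackets are at most $\Lambda$.
\end{pf}

Each layer uses a new coordinate. This lets us choose the sets $Y_\alpha$ so that the error terms in Lemma 14 telescope.

\medskip
\begin{pf}[Proof of Proposition 12]
Put $\xi=h(V(H_{\nu+1}))-\sum_j\|X^j\|$. Apply the chain rule in the cyclic order $X^j,W^{j+1},X^{j+1},\dots,X^{j-1},W^j$. Each set $W^i$ contributes at most $0$, and \eqref{base} applies to each layer after the first. So
\begin{equation}\label{cut}
\xi\le h(X^j)-\|X^j\|\qquad\text{for every }j.
\end{equation}

Number the coordinates $1,\dots,g$. Let $0\le j\le g-1$, and let $\beta$ be a choice of the coordinates $j+1,\dots,g$. Let $Y^j_\beta$ consist of the copies in $X^0,\dots,X^j$ whose index agrees with $\beta$, together with the relays in $W^1,\dots,W^j$ of the stages between these copies. Put
\[\Psi_j=\sum_\beta h(Y^j_\beta)-\sum_{i=0}^j\|X^i\|.\]
For $j\ge1$, apply Lemma 14 to all stages into $X^j$ that agree with $\beta$, taking $Y_\alpha=Y^{j-1}_{\alpha\beta}$. Then $YWZ=Y^j_\beta$. Summing over $\beta$ and using \eqref{cut},
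\begin{equation}\label{tel}
\xi\le\Lambda(\Psi_{j-1}-\Psi_j)+\frac1\rho\sum_{x\in W^j}h(x)\qquad(1\le j\le g-1).
\end{equation}

The sets $Y^{g-1}_\beta$ partition the vertices outside $W^0$, and relays see only ports. Hence $\Psi_{g-1}\ge\xi$. Each $Y^0_\beta$ is a single copy, so for the same reason $\Psi_0\le\sum_{x\in P^0}h(x)$, where $P^j$ denotes the set of ports of $X^j$. Summing \eqref{tel} over $j$ gives
\[(g-1+\Lambda)\,\xi\le\Lambda\sum_{x\in P^0}h(x)+\frac1\rho\sum_{j\in\Z_g}\sum_{x\in W^j}h(x).\]
The right side is non-negative and $\Lambda\ge1$, so it also bounds $g\xi$. The construction is cyclically symmetric, so the same bound holds with any $P^j$ in place of $P^0$. Averaging these $g$ bounds,
\[\xi\le\frac\Lambda{g^2}\sum_j\sum_{x\in P^j}h(x)+\frac1{\rho g}\sum_j\sum_{x\in W^j}h(x).\]
This says that $h(V(H_{\nu+1}))\le\sum_x\lambda^{\nu+1}_xh(x)$, as required.
\end{pf}

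\subsection{The code}

From now on $P$ is the set of ports of $H_g$, $m=|P|$, and $V$ is the vertex set of $H_g$. The letter $\ell$ ranges over the lines of all stages in $H_g$, from all $g$ steps of the construction. Lines of different stages are regarded as different.

\begin{stm}{Lemma 15}
There are linear forms $\sigma_{\ell,v}$ on $\mathbb F_2^P$, with $\sigma_{\ell,v}$ depending only on the coordinates in $P_{\ell,v}$, such that the linear map $M$ given by
\[(Mx)_z=x_z+\sum_{(\ell,v):\,z_{\ell,v}=z}\sigma_{\ell,v}(x)\qquad(z\in P)\]
has rank at most $m/2$.
\end{stm}

\begin{pf}
We define a map $M_\nu$ on the ports of $H_\nu$. Let $M_0=(1)$. Let $x_{j,\iota}$ be the restriction of $x$ to the copy with index $\iota$ in layer $j$, and put
\[(M_{\nu+1}x)_{j,\iota}=M_\nu x_{j,\iota}+M_\nu x_{j-1,\iota}.\]
For a line $\ell=(a,w)$ of this step, let $\sigma_{\ell,v}(x)$ be the $w$th coordinate of $M_\nu(x|_{P_{\ell,v}})$. The copies containing $P_{\ell,v}$ and $z_{\ell,v}$ have the same index $\iota$. So by induction $M=M_g$ has the stated form.

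The map $M_{\nu+1}$ is the tensor product of $M_\nu$, an identity matrix, and the incidence matrix of a $g$-cycle, which has rank $g-1$ over $\mathbb F_2$. Hence $\rk M=(1-1/g)^gm\le m/2$.
\end{pf}

\begin{stm}{Proposition 16}
$H_g$ has a code of the same kind as $\Gamma$, of length at most $|V|-m/2$.
\end{stm}

\begin{pf}
{\it Reverse codes.} Let $\mathrm{enc}$ be the index code of $\Gamma^{\rev}$. Given $x\in\mathbb F_2^V$, broadcast $M^{\mathsf T}x_P$, using $\rk M$ bits. For each line broadcast also
\[x_{W_\ell}+\mathrm{enc}\big((x_{z_{\ell,v}})_{v\in V(\Gamma)}\big)\in\mathbb F_2^b.\]
The total length is $\rk M+|V|-m$. In $H_g^{\rev}$ a relay of $W_\ell$ sees all the $z_{\ell,v}$, so it recovers its bit. A port $z\in P_{\ell,u}$ sees $W_\ell$, so it learns the value of $\mathrm{enc}$ for this line. It also sees $z_{\ell,v}$ for every $v$ that $u$ sees in $\Gamma^{\rev}$. So it can decode the bit of $z_{\ell,u}$. Now $(M^{\mathsf T}x_P)_z$ is $x_z$ plus a sum of bits $x_{z_{\ell,u}}$ with $z\in P_{\ell,u}$. Hence $z$ recovers $x_z$.

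\smallskip
{\it Local codes.} Let $r$ be the code of $\Gamma$, and let $\mathcal C$ be the kernel of $M$ over $\K$. Regard the ports and the $\sigma_{\ell,v}$ as linear forms on $\mathcal C$. For a family $T$ of sets $T_\ell\subseteq V(\Gamma)$ write $\sigma_T=\{\sigma_{\ell,v}:v\in T_\ell\}$. For $A\subseteq V$ put
\begin{equation}\label{glue}
h(A)=\min_T\Big(\rk\big((A\cap P)\cup\sigma_T\big)+\sum_\ell\min\big\{|A\cap W_\ell|,\ r(V(\Gamma)\setminus T_\ell)\big\}\Big).
\end{equation}
Taking every $T_\ell=V(\Gamma)$ shows that $h(V)=\dim\mathcal C\ge m/2$.

Suppose that in the term for $\ell$ we replace $r$ by the rank function of vectors $\beta_{\ell,v}\in\K^b$. Write these in a generic basis indexed by $W_\ell$. To the relay $x\in W_\ell$ assign the form
\[\sum_vt_{\ell,v}\,\beta_{\ell,v}(x)\,\sigma_{\ell,v},\]
with generic scalars $t_{\ell,v}$. By \eqref{rank}, applied modulo the span of $A\cap P$, formula \eqref{glue} then gives the rank of the forms assigned to $A$.

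Now argue as in Lemma 7. Given $q$ sets $A$, fix a minimizing $T$ for each. For each $\ell$ separately, choose a majorant of $r$ that is exact on the at most $q$ arguments that occur. We get a rank function of vectors $h'\ge h$, which agrees with $h$ on the $q$ sets and on $V$. The dual of a vector matroid is a vector matroid, so
\[r'(S)=|S|+h(V\setminus S)-h(V)\]
is $q$-linear. We have $r'(x)\le1$, $r'(V)\le|V|-m/2$ and $r'(x|\bar N(x))=1-h(x|N(x))$. Since $h$ is monotone, it remains to show $h(x|N(x))\le0$.

Let $x\in W_\ell$ and $A=N(x)$. Then $A\subseteq P$ and $h(A)=\rk A$, and $A$ spans all forms $\sigma_{\ell,v}$ of this line. Taking $T_\ell=V(\Gamma)$ and the other sets empty gives $h(A\cup\{x\})\le\rk A$.

Let $z$ be a port, let $A=N(z)$, and let $T$ be minimizing for $A$. Consider a pair $(\ell,v)$ with $z_{\ell,v}=z$. Since $W_\ell\subseteq A$, the term for $\ell$ equals $r(V(\Gamma)\setminus T_\ell)$. The set $A\cap P$ spans $\sigma_{\ell,u}$ for $u\in N_\Gamma(v)$, so we may add $N_\Gamma(v)$ to $T_\ell$. If $v\notin T_\ell$, adding $v$ now lowers the term for $\ell$ by $1$ and raises the rank term by at most $1$. So we may assume $v\in T_\ell$ for all such pairs. On $\mathcal C$ the form $z$ is the sum of the corresponding $\sigma_{\ell,v}$. The same $T$ therefore shows $h(A\cup\{z\})\le h(A)$.
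\end{pf}

\subsection{Completion of the proof}

Take $\delta=\eps^2/6$. Each port is of the form $z_{\ell,v}$ for exactly $g$ lines, and each line has $d$ such ports and $b$ relays. So $H_g$ has $gbm/d$ relays, and
\[\sum_x\lambda^g_x\le2\delta m+\frac{gbm}d\cdot\frac1{\rho g}\le3\delta m.\]
Put $\mu=m/|V|\ge1/(g+1)$ and $t=\lceil2\mu^{-1}\ln(1/\eps)\rceil$. Let $G$ be the $t$th lexicographic power of $H_g$, with $n=|V|^t$ vertices. By Proposition 16 and Lemma 10 it has a code of length at most $(1-\mu/2)^tn\le\eps n$. By Proposition 12 and Lemma 10 it has a weighting $y$, implied by $(\Gamma_0,y_0)$, with
\[\frac{|y|}n\ge(1-3\delta\mu)^t\ge1-3\delta\big(2\ln(1/\eps)+1\big)\ge1-\eps.\]

Finally, the numbers $m_\nu$ of ports satisfy $m_{\nu+1}=g(dm_\nu^d)^gm_\nu$. So $gd\,m_{\nu+1}\le(gd\,m_\nu)^{dg+1}$, and $\log m\le(dg+1)^g\log(gd)$. Since $d$, $g$ and $t$ are all at most $\eps^{-O(1)}$, we get $\log\log n\le\eps^{-O(1)}$.\hfill$\clubsuit$

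\section{The gaps and their link to Network Coding}
\subsection{Proofs of Theorems 1--4}

Apply Theorem 6 to Example A, to Example B with $L=2^k$, and to Proposition 9. In the first two cases Proposition 5 gives the inequalities of Theorems 1 and 2. In the third case reverse the resulting graph. Proposition 5(a) and \eqref{alph} then give the inequalities of Theorem 3, with $2\eps$ in place of $\eps$.

These graphs have at most $\exp\exp(\eps^{-O(1)})$ vertices. Given a large $n$, take $\eps=(\log\log n)^{-2c}$, with $c>0$ so small that this number is at most $\eps n$. Take as many disjoint copies as fit into $n$ vertices, and add isolated vertices. The parameters concerned are additive over disjoint unions: use direct sums of functions in one direction and subadditivity in the other. They vanish on isolated vertices. So all the inequalities hold with $3\eps\le(\log\log n)^{-c}$.

For Theorem 4, take the $t$th lexicographic powers of the same three starting graphs, again reversing the third. By Lemma 10 the ratio of the total weight to the code length is $(|y_0|/b_0)^t$, a fixed positive power of the number of vertices. Now apply Proposition 5.\hfill$\clubsuit$

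\subsection{One-way information bottlenecks}

The reverse of a multiple unicast network is obtained by reversing all edges and exchanging sources with targets. Riis asked whether a network can be solvable over all sufficiently large alphabets while its reverse is solvable over none. He also asked whether the two directions can differ polynomially. If sources use an alphabet of size $s$ and inner nodes an alphabet of size $s'$, we call $\log s/\log s'$ the {\it rate}.

\begin{stm}{Corollary 17}
There is $c>0$ such that, for arbitrarily large $n$, some multiple unicast network with $n$ sources and $O(n)$ nodes is solvable at rate $1$ over every alphabet, while every solution of its reverse has rate at most $2n^{-c}$.
\end{stm}

\begin{pf}
Take $G$ and $b\le n$ from Theorem 4(c). The network has a source and a target for each vertex, and $2b$ inner nodes. Each inner node sees all sources. The target $v$ sees all inner nodes and the sources in $N(v)$. By \eqref{alph} the network is solvable over every alphabet. Its reverse is the same network built from $G^{\rev}$. So a solution of the reverse is an index code for $G^{\rev}$ with $(s')^{2b}$ messages. Hence $2b\log s'/\log s\ge i_S(G^{\rev})\ge n^cb$.
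\end{pf}

Theorem 3 has two further consequences. A vector linear strategy for $G$, over any finite field, transposes to one for $G^{\rev}$ with equally many fixed points. So on the graph $G$ of Theorem 3 all such strategies have guessing number $o(n)$, while non-linear strategies reach $n-o(n)$. Also $\tau(G^{\rev})=\tau(G)\ge E(G)$. Hence the difference $\tau-E_S$ can be $(1-o(1))n$ as well.

\section{Final remarks and acknowledgments}

The additive gaps in Theorems 1--3 are asymptotically optimal, but we have not determined the best error term. Seymour \cite{Sey} proved that $\tau(G)$ is at most $O(\log n\log\log n)$ times the fractional cycle packing number, which is a lower bound for $E(G)$. So the largest ratio $E_S/E$ on $n$ vertices lies between $(\log\log n)^{\Omega(1)}$ and $O(\log n\log\log n)$. We do not know whether the exponent in Theorem 4 can be taken close to $1$, or how large the gaps can be for undirected graphs. Theorem 2 concerns inequalities applied to sets of vertices. It does not cover linear programs that introduce auxiliary random variables, such as those in \cite{Gur}.

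Several ingredients come from earlier work. The passage from a violated inequality to an index coding problem in Proposition 8 follows the approach of \cite{BKL}. Example B is adapted from Kinser's arrangements \cite{Kinser}. The use of many different linear relaxations of one non-linear rank function is taken from Mayhew, Newman and Whittle \cite{MNW}. Proposition 9 uses a well-known violation of Ingleton's inequality and the arrays of Chan and Yeung \cite{CY}, and its second half was suggested by Cheung's theorem that the V\'amos matroid has no adjoint \cite{Cheung}. Up to repetition, the matrix in Lemma 15 is the one used by Gadouleau and Riis \cite{GR} for strong powers of a cycle. Wiring many copies of a network together in a scattered pattern was used, for a different gap, by Braverman, Garg and Schvartzman \cite{BGS}.

\end{document}
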